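\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{defi}[teo]{Definition}

\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\der}{{\rm der}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Fa}{\mathfrak{a}}
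\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{Height-free uniform bounds\\ in Hecke orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction.}

The Zilber--Pink conjecture predicts that the number of points of a Hecke orbit on a subvariety of a Shimura variety can be bounded independently of the orbit. We prove bounds which involve neither the height of the base point nor the degree of its field of definition.

Let $(G,X)$ be a Shimura subdatum of the Siegel datum of $\GSp_{2g}$. We assume that $G$ is the generic Mumford--Tate group on $X$ and that $G^{\ad}$ is $\QQ$-simple. Let $K=\prod K_\ell$ be a compact open subgroup of $G(\AAA_f)$, contained in a principal congruence subgroup of $\GSp_{2g}(\widehat\ZZ)$ of level at least $3$. Points of
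\[
\Sh=G(\QQ)\backslash X\times G(\AAA_f)/K
\]
are written $[x,a]$. Such a point is \emph{Hodge generic} if $x$ has Mumford--Tate group $G$. We fix a number field $E$, containing the reflex field, over which the connected components of $\Sh$ are defined. We also fix a projective embedding of $\Sh$ over $E$ by a power of the Baily--Borel line bundle, and one component $Y$. Subvarieties are closed, complex and possibly reducible. The degree of a subvariety is the sum of the degrees of its components.

\begin{defi}[Hecke orbits]
Let $S$ be a finite set of primes and $G_S=\prod_{\ell\in S}G(\QQ_\ell)$. The \emph{Hecke orbit} and the \emph{$S$-Hecke orbit} of $s=[x,a]$ are
\[
\Hcal(s)=\{[x,ab]\mid b\in G(\AAA_f)\},\qquad \Hcal_S(s)=\{[x,ab]\mid b\in G_S\}.
\]
\end{defi}

For $s$ Hodge generic, the Andr\'e--Pink--Zannier conjecture says that a subvariety $V\subsetneq Y$ contains finitely many points of $\Hcal(s)$. This is now a theorem. It was proved for curves by Orr \cite{O1}, and for $S$-Hecke orbits by Orr and by Richard and Yafaev, who also obtained equidistribution (see \cite{RY0}). The general case is due to Richard and Yafaev \cite{RY1,RY2}. For mixed versions see \cite{R}.

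\subsection{The uniform Andr\'e--Pink--Zannier conjecture}
A $k$-tuple of points of $V\cap\Hcal(s)$ lies on a special subvariety of $Y^k$ of dimension $\dim Y$. For large $k$ this is an unlikely intersection, whatever $s$ may be. One is led to the following statement, as in the work of Stoll \cite{St} on the Mordell--Lang conjecture and of Pila \cite{Pi} on products of modular curves.

\begin{conj}\label{conj}
For every $\delta$ there is a constant $c$ such that $\#(V\cap\Hcal(s))\le c$ for all $V\subsetneq Y$ of degree at most $\delta$ and all Hodge generic points $s$.
\end{conj}

Uniformity in $V$ for fixed $s$ is the subject of Scanlon's automatic uniformity \cite{Sc}. The difficulty is uniformity in $s$. For transcendental points of products of modular curves it was obtained by Freitag and Scanlon \cite{FS}. For algebraic $s$, the proofs cited above start from a lower bound for Galois orbits in $\Hcal(s)$. That bound depends either on the index of the Galois image or, through isogeny estimates, on the height of $s$. Habegger and Pila \cite{HP1} bound the height when their curve is asymmetric, but no such condition can hold for the symmetric variety $V^k$.

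\subsection{Galois monodromy properties}
Let $\Fg$ be the Lie algebra of $G^{\der}$ and $\Fg_\ZZ=\Fg\cap M_{2g}(\ZZ)$. For $b\in G(\AAA_f)$, let $N(b)$ be the least common denominator of $\Ad(b)$ and $\Ad(b)^{-1}$ on $\Fg_\ZZ\otimes\widehat\ZZ$. For $x$ Hodge generic we put
\[
N([x,a],[x,a'])=N(a^{-1}a').
\]
This is well defined, because the stabiliser of $x$ in $G(\QQ)$ is central. It is symmetric, and $N(y,y'')\le N(y,y')N(y',y'')$. We write $N^S$ for the prime-to-$S$ part of $N$.

An algebraic point $s=[x,a]$ carries an abelian variety $A_s$ over its field of definition $E(s)$. The Tate module of $A_s$ gives a representation $\rho=(\rho_\ell)$ of $\Gal(\ol\QQ/E(s))$ in $G(\AAA_f)$ such that
\begin{equation}\label{action}
\sigma[x,b]=[x,\rho(\sigma)b]\qquad\text{for all }b\in G(\AAA_f);
\end{equation}
see \cite[\S2]{UY} and \cite[\S3]{RY0}.

\begin{defi}\label{defreg}
Let $s$ be algebraic and Hodge generic, and let $\Delta\ge2$.
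\begin{enumerate}
\item The point $s$ is \emph{$\Delta$-regular at $S$} if, for each $\ell\in S$, the image of $\rho_\ell$ contains a semisimple element $\tau$ such that
\[
|\alpha(\tau)^f-1|_\ell\ge(\Delta f)^{-1}
\]
for all $f\ge1$ and all roots $\alpha$ of a maximal torus containing $\tau$.
\item The point $s$ is \emph{$\Delta$-large outside $S$} if $N^S(s,y)\le\Delta\,[E(s,y):E(s)]$ for all $y\in\Hcal(s)$.
\end{enumerate}
\end{defi}

Condition (1) concerns one element of the Galois image. A single regular Frobenius element, at a place of norm $q$, gives it with $\Delta$ a power of $q$ (Lemma~\ref{frob}). Such an element may fix infinitely many points of $\Hcal_S(s)$. So it does not provide the $S$-Shafarevich property on which \cite{RY0} rests.

\subsection{Main theorems}
In the next two statements $s$ is an algebraic Hodge generic point which is $\Delta$-regular at $S$, and $\cO=\Hcal_S(s)$. If $s$ is also $\Delta$-large outside $S$, one may take $\cO=\Hcal(s)$ instead. All constants may depend on the data fixed at the beginning.

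\begin{teo}[Height-free Andr\'e--Pink--Zannier]\label{main1}
For every $\eps>0$ and every subvariety $V\subsetneq Y$ of degree at most $\delta$,
\[
\#(V\cap\cO)\le c(\delta,S,\eps)\,\Delta^\eps .
\]
\end{teo}

Apart from finitely many orbits, the bound does not involve $\Delta$, and it involves $S$ only through its cardinality.

\begin{teo}[Finiteness of the exceptional orbits]\label{main2}
There are constants $c_1=c_1(\delta)$ and $c_2=c_2(\delta,S)$ with the following property. If some $V\subsetneq Y$ of degree at most $\delta$ contains more than
\[
c_1^{\,1+\#S}
\]
points of $\cO$, then $\cO$ contains a point whose degree and logarithmic height are at most $\Delta^{c_2}$. In particular, for given $\delta$, $S$ and $\Delta$, this happens for only finitely many orbits $\cO$.
\end{teo}

This is a finiteness statement of Zilber--Pink type in a power of $Y$. It holds in every dimension, also for compact $Y$, and the degrees of the points are not assumed bounded. For abelian varieties we obtain the following. Degrees in $\cA_g$ refer to a fixed projective embedding.

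\begin{cor}\label{corAg}
Let $A$ be a principally polarised abelian variety over a number field, with Mumford--Tate group $\GSp_{2g}$. Suppose that at some place of norm $q$, not above $S$, it has good reduction with commutative geometric endomorphism ring. Let $V\subsetneq\cA_g$ have degree at most $\delta$.
\begin{enumerate}
\item At most $c(g,\delta,S,\eps)\,q^\eps$ points of $V$ are related to $A$ by an isogeny whose degree has all its prime factors in $S$.
\item If the Galois image on $\prod_{\ell\notin S}T_\ell A$ contains $\prod_{\ell\notin S}\Sp_{2g}(\ZZ_\ell)$, the same bound holds for all the points of $V$ isogenous to $A$.
\end{enumerate}
\end{cor}

Every such $A$ has a place of the required kind (\S\ref{secfrob}). Thus one constant serves for all Hodge generic lifts, to all number fields, of a given abelian variety over a finite field with commutative geometric endomorphism ring. For $g\ge4$ one may take for $V$ the Torelli locus. The corollary then bounds the number of curves whose Jacobian is $S$-isogenous to $A$.

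\subsubsection{What is not proved.}
These results fall short of Conjecture~\ref{conj}, even for $S$-Hecke orbits, because of the factor $\Delta^\eps$. We cannot exclude a sequence of base points whose heights tend to infinity and for which $\Delta$ grows at least like a power of the height. Base points which are not Hodge generic are not treated.

\subsection{Plan of the Article}
The proof follows the Pila--Zannier strategy, in the form of \cite{HP1,HP2}. The missing height bound comes from comparing many points with each other. We first show that points of one Hecke orbit on $V$ repel one another. This is a gap principle, in the spirit of Mumford's \cite{Mu}, and it needs no Galois hypothesis. On the other hand, a regular Galois element confines the points of small degree to a neighbourhood of a flat of the building. A flat has no room for many points which repel one another.

Section~\ref{secgap} states four propositions and deduces the theorems from them. The remaining sections prove these propositions.
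\begin{itemize}
\item Section~\ref{secgalois} treats Galois representations and proves Corollary~\ref{corAg}.
\item Section~\ref{secisol} shows that long tuples are isolated intersection points, and bounds their height.
\item Section~\ref{seccount} counts such tuples.
\end{itemize}

\section{From a gap principle to uniform bounds}\label{secgap}

After conjugating $K$ and the lattice $\ZZ^{2g}$, we may suppose that $Y$ is the image of $\pi\colon X^+\to\Sh$, $u\mapsto[u,1]$. Then $Y=\Gamma\backslash X^+$ with $\Gamma=G(\QQ)_+\cap K$. Put $n=\dim Y$. For an algebraic point $y$, we write $\deg y=[E(y):E]$, and $h(y)$ is the maximum of $1$ and its logarithmic Weil height.

We fix $\delta\ge1$. The letter $c$ denotes constants, not always the same, which depend only on $\delta$ and the fixed data. Any further dependence is shown by a subscript.

\subsection{Degenerate tuples}
Let $W$ be the space of restrictions to $Y$ of the forms of degree $\delta$, and $w=\dim W$. Every $V\subsetneq Y$ of degree at most $\delta$ lies in the zero set of a non-zero element of $W$.

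The \emph{rank} of a set or tuple of points of $Y$ is the codimension in $W$ of the space of forms vanishing on it. Its \emph{span} is the common zero set of these forms. Two distinct points have rank $2$.

\begin{defi}
A set or tuple of points of $Y$ is \emph{degenerate} if its rank is less than $w$. It is \emph{admissible} if it consists of distinct Hodge generic points of one Hecke orbit. Its \emph{diameter} is then the largest value of $N$ on pairs of its points. A tuple is \emph{balanced} if it is degenerate of rank $r\ge2$, and any $r$ of its entries have rank $r$.
\end{defi}

\begin{prop}\label{height}
There is an integer $k_0\ge2$, depending only on $\delta$, such that the entries $y$ of a degenerate admissible $k_0$-tuple of diameter $M$ are algebraic and satisfy $h(y)\le cM^c$.
\end{prop}

\begin{prop}\label{count}
There is an integer $k_1\ge w$, depending only on $\delta$, such that for all $\eps>0$ and $M\ge1$ there are at most $c_\eps M^\eps$ balanced admissible $k_1$-tuples of diameter at most $M$.
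\end{prop}

The count in Proposition~\ref{count} runs over all Hecke orbits at once.

\begin{prop}\label{isog}
Hodge generic points $y,y'$ of one Hecke orbit, both of degree at most $D$, satisfy $N(y,y')\le c\,(D\,h(y))^c$.
\end{prop}

\begin{prop}\label{flat}
Let $\cO$ and $\Delta$ be as in the main theorems. There is a map $\nu$ from $\cO$ to a real normed space of dimension $\#S\cdot\rk G^{\ad}$ such that
\[
\bigl|\,\log N(y,y')-\|\nu(y)-\nu(y')\|\,\bigr|\le c_S\log(\Delta D)
\]
whenever $y,y'\in\cO$ have degree at most $D$.
\end{prop}

\subsection{The gap principle}
Put $\theta=2^{-k_1w}$.

\begin{lem}\label{extract}
Let $\Sigma$ be a finite degenerate set with $\theta\,\#\Sigma>1$. There is a subset $\Sigma'$ with $\#\Sigma'\ge\theta\,\#\Sigma$, each point of which is the first entry of a balanced $k_1$-tuple of points of $\Sigma'$.
\end{lem}
\begin{proof}
Put $a=2^{-k_1}$. Consider the subsets $\Sigma'\subseteq\Sigma$ with $\#\Sigma'\ge a^{w-\rk\Sigma'}\#\Sigma$. The set $\Sigma$ is one of them. Choose one of least rank $r$. It has at least $\theta\,\#\Sigma>1$ elements, so $r\ge2$. By minimality, a subset of $\Sigma'$ of rank less than $r$ has fewer than $a^{w-r+1}\#\Sigma\le a\,\#\Sigma'$ elements.

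Start from any $y_1\in\Sigma'$, and suppose that $y_1,\dots,y_j$ have been chosen, with $j<k_1$. Consider the spans of the subsets of $\{y_1,\dots,y_j\}$ with fewer than $r$ elements. There are fewer than $2^{k_1}$ of them, so they do not cover $\Sigma'$. Take $y_{j+1}\in\Sigma'$ outside their union. The resulting tuple is balanced.
\end{proof}

\begin{prop}[Gap principle]\label{gap}
There is a constant $0<\eta\le1$, depending only on $\delta$, with the following property. Let $\Sigma$ be an admissible set of algebraic points as in Lemma~\ref{extract}, and let $N$ be the diameter of $\Sigma'$.
\begin{enumerate}
\item For every $\eps>0$, the cardinality of $\Sigma'$ and the degrees of its points are at most $c_\eps N^\eps$.
\item Any $k_0$ distinct points of $\Sigma'$ have diameter at least $c^{-1}N^\eta$.
\end{enumerate}
\end{prop}
\begin{proof}
The balanced admissible $k_1$-tuples of diameter at most $N$ form a set which is stable under ${\rm Aut}(\CC/E)$. Indeed $W$ and the Hecke correspondences are defined over $E$, and conjugates of Hodge generic points are Hodge generic. So every conjugate of every point of $\Sigma'$ is the first entry of such a tuple. Proposition~\ref{count} gives (1).

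Let $D$ be the largest degree of a point of $\Sigma'$. Take $k_0$ points of $\Sigma'$, of diameter $M$, and let $y$ be one of them. Then $h(y)\le cM^c$ by Proposition~\ref{height}. By Proposition~\ref{isog},
\[
N\le\max_{y'\in\Sigma'}N(y,y')^2\le c\,(DM)^{c}.
\]
By (1) with $\eps$ small enough, the factor $D^c$ is at most a constant times $N^{1/2}$. This gives (2).
\end{proof}

\subsection{Proof of Theorems~\ref{main1} and~\ref{main2}}
Put $m=\#S\cdot\rk G^{\ad}$ and
\[
k=\theta^{-1}k_0\,(9/\eta)^m .
\]
Then $k\le c_1^{1+\#S}$ for a suitable $c_1(\delta)$. Let $\Sigma$ be a finite subset of $V\cap\cO$ with at least $k$ elements. It is degenerate and admissible. Take $\Sigma'$ and $N$ as above, and let $D$ be the largest degree of a point of $\Sigma'$. Let $B=c_S\log(\Delta D)$ be the error term in Proposition~\ref{flat}.

The set $\nu(\Sigma')$ lies in a ball of radius $R=\log N+B$. By comparing volumes, this ball is covered by at most $(9/\eta)^m$ balls of radius $\eta R/4$. One of them contains the images of $k_0$ distinct points of $\Sigma'$. If $M$ is the diameter of these points, Propositions~\ref{gap}(2) and~\ref{flat} give
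\[
\eta\log N-c\ \le\ \log M\ \le\ \frac{\eta R}{2}+B\ \le\ \frac{\eta}{2}\log N+2c_S\log(\Delta D).
\]
Apply Proposition~\ref{gap}(1) with $\eps=\eta/(8c_S)$. It bounds $2c_S\log D$ by $\frac\eta4\log N$ plus a constant. As $\Delta\ge2$, we conclude, with a new constant, that
\begin{equation}\label{Nbound}
N\le\Delta^{c_S}.
\end{equation}

The points of $\Sigma'$ have degree and height at most $cN^c$, by Propositions~\ref{gap}(1) and~\ref{height}. With \eqref{Nbound} and Northcott's theorem, this proves Theorem~\ref{main2}.

Moreover $\theta\,\#\Sigma\le\#\Sigma'\le c_\eps\Delta^{\eps c_S}$ for every $\eps>0$. This holds for every finite $\Sigma\subseteq V\cap\cO$ with at least $k$ elements, and Theorem~\ref{main1} follows.\qed

\section{Galois monodromy and points of small degree}\label{secgalois}

\subsection{Points of small degree lie near a flat.}
We use a classical computation of Harish-Chandra from the theory of orbital integrals.

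\begin{proof}[Proof of Proposition~\ref{flat}]
Fix $\ell\in S$. Choose once and for all a Chevalley model of $G^{\ad}$ over $\ol\ZZ_\ell$, with a maximal torus $T$ and a Borel subgroup $TU$. For $b\in G^{\ad}(\ol\QQ_\ell)$, let $\|b\|$ be the larger of the operator norms of $\Ad(b)^{\pm1}$ on the Lie algebra of this model. For $b\in G(\QQ_\ell)$, the ratio $\|b\|/N(b)$ is bounded above and below. For $t\in T(\ol\QQ_\ell)$ we have $\|t\|=\max_\alpha|\alpha(t)|_\ell$.

Let $\rho_\ell(\sigma)$ be the element given by Definition~\ref{defreg}(1). Write its image in $G^{\ad}$ as $b\tau b^{-1}$, with $\tau\in T(\ol\QQ_\ell)$. As it lies in a compact group, $\|\tau\|=1$. For each $y\in\cO$, choose a representative $[x,a_y]$ and an Iwasawa decomposition
\[
b^{-1}a_{y,\ell}=t_yu_yk_y,\qquad t_y\in T(\ol\QQ_\ell),\ u_y\in U(\ol\QQ_\ell),\ \|k_y\|=1 .
\]

Suppose that $\deg y\le D$. Then $\sigma^f$ fixes $y$ for some $1\le f\le D$. By \eqref{action}, the element $a_y^{-1}\rho(\sigma)^fa_y$ lies in $K$ up to a central factor. So $\|u_y^{-1}\tau^fu_y\|$ is bounded by a constant, and so is the norm of
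\[
u_y^{-1}\tau^fu_y\tau^{-f}\in U(\ol\QQ_\ell).
\]
Let $T^{\rm reg}\subset T$ be the open set where no root equals $1$. The map $(u,t)\mapsto(u^{-1}tut^{-1},t)$ is an automorphism of the variety $U\times T^{\rm reg}$. Indeed, in root coordinates ordered by height it is triangular, with diagonal entries $\alpha(t)-1$. Hence the coordinates of $u_y$ are fixed polynomials in bounded quantities and in the numbers $(\alpha(\tau)^f-1)^{-1}$. It follows that $\log\|u_y\|\le c_S\log(\Delta D)$.

If $y$ and $y'$ both have degree at most $D$, we deduce that
\[
\bigl|\,\log N(a_{y,\ell}^{-1}a_{y',\ell})-\log\|t_y^{-1}t_{y'}\|\,\bigr|\le c_S\log(\Delta D).
\]
Define $\nu_\ell(y)\in X_*(T)\otimes\RR$ by $\langle\alpha,\nu_\ell(y)\rangle=\log|\alpha(t_y)|_\ell$. Put $\nu=(\nu_\ell)_{\ell\in S}$, and use the norm $\sum_\ell\max_\alpha|\langle\alpha,\nu_\ell\rangle|$. Summing over $\ell\in S$ gives the required inequality for the $S$-part of $N(y,y')$.

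If $\cO=\Hcal_S(s)$, then $N^S(y,y')=1$. If $s$ is $\Delta$-large outside $S$, then $N^S(y,y')\le N^S(s,y)N^S(s,y')\le(\Delta D)^2$. In both cases the proposition follows.
\end{proof}

\subsection{The isogeny estimate.}
We use the theorem of Masser and W\"ustholz \cite{MW}, in the form of \cite[Th.~1.4]{GR}. If two abelian varieties $A,A'$ of dimension $g$ over a number field of degree $d$ are isogenous over $\ol\QQ$, then there is an isogeny $A\to A'$ of degree at most $c\,(d\max(1,h_F(A)))^c$. Here $h_F$ is the stable Faltings height and $c$ depends only on $g$.

The map $\Sh\to\cA_g$ has finite fibres. So the comparison of the Faltings height with a Weil height on $\cA_g$ (see \cite{Fa,Pa}) gives
\begin{equation}\label{compare}
c^{-1}h(y)\le\max(1,h_F(A_y))\le c\,h(y)\qquad\text{for }y\in\Sh(\ol\QQ).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{isog}]
Write $y=[x,a]$ and $y'=[x,a']$. There is an isogeny $A_y\to A_{y'}$ of degree $m\le c(Dh(y))^c$. It is given by an automorphism $\varphi$ of the rational Hodge structure $(\QQ^{2g},x)$ such that $b=a'^{-1}\varphi a$ and $mb^{-1}$ have entries in $\widehat\ZZ$. Since $x$ is Hodge generic, $\varphi$ commutes with $G$. So conjugation by $b$ acts on $\Fg\otimes\AAA_f$ as $\Ad(a'^{-1}a)$, and $N(y,y')\le m$.
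\end{proof}

\subsection{Frobenius elements.}\label{secfrob}

\begin{lem}\label{frob}
Let $s$ be Hodge generic and defined over a number field $L\supseteq E$. Let $v$ be a place of $L$ of norm $q$, not above $S$, at which $A_s$ has good reduction. Suppose that, for each $\ell\in S$, no root of $G$ takes a root of unity as its value on $\rho_\ell({\rm Frob}_v)$. Then $s$ is $q^{c_S}$-regular at $S$.
\end{lem}
\begin{proof}
Frobenius is semisimple. The value $\beta$ of a root is a quotient of two of its eigenvalues on the Tate module. So $\beta$ is an $\ell$-adic unit, algebraic of degree at most $4g^2$ and of height at most $\log q$. There is an integer $e\ge1$, depending only on $g$ and $\ell$, with $|\beta^e-1|_\ell\le\ell^{-2}$. As $\beta^e\ne1$, Liouville's inequality gives
\[
|\beta^f-1|_\ell\ \ge\ |\beta^{ef}-1|_\ell\ =\ |f|_\ell\,|\beta^e-1|_\ell\ \ge\ f^{-1}(2q^e)^{-4g^2}.\qedhere
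\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corAg}]
Choose $\ell_0\in\{3,5\}$ prime to $q$, and add it to $S$. Take $G=\GSp_{2g}$, and let $K$ be the principal congruence subgroup of level $\ell_0$. After an extension of the ground field of bounded degree, $A$ defines a point $s$ of $\Sh$, which we may write $[x,1]$. This replaces $q$ by a bounded power of $q$.

By Tate's theorem, the hypothesis on the reduction means that every power of Frobenius has distinct eigenvalues. The values of the roots are quotients of two different eigenvalues. So Lemma~\ref{frob} applies. Since $A$ has no endomorphisms other than the integers, every isogeny from $A$ respects principal polarisations up to a scalar. The points in (1) are therefore images of points of $\Hcal_S(s)$, and those in (2) are images of points of $\Hcal(s)$. Theorem~\ref{main1}, applied to the preimage of $V$ in each component of $\Sh$, gives (1).

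For (2) we show that $s$ is $c$-large outside $S$. Let $y=[x,b]$ and $\ell\notin S$. Write $b_\ell=k\lambda(\ell)k'$ with $k,k'\in K_\ell$ and $\lambda$ a dominant cocharacter. Then $N(b_\ell)=\ell^{\langle\alpha,\lambda\rangle}$, where $\alpha$ is the highest root. The orbit of $b_\ell$ in $G(\QQ_\ell)/\QQ_\ell^\times K_\ell$ under the subgroup $kU_\alpha(\ZZ_\ell)k^{-1}$ of $\Sp_{2g}(\ZZ_\ell)$ has exactly $N(b_\ell)$ elements. Outside $S$, the image of $\rho$ contains a subgroup of bounded index in $\prod_{\ell\notin S}\Sp_{2g}(\ZZ_\ell)$. So \eqref{action} gives $N^S(s,y)\le c\,[E(s,y):E(s)]$.
\end{proof}

Places as in Corollary~\ref{corAg} always exist, and this does not need the Mumford--Tate conjecture. By \cite{Fa}, the connected $\ell$-adic monodromy group of $A$ acts absolutely irreducibly. By \cite[Cor.~5.11]{Pk} this representation is minuscule, so its weights have multiplicity one. Finally, there are infinitely many places at which Frobenius generates a Zariski dense subgroup of a maximal torus (Serre; see \cite{LP}).

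\section{Isolation of degenerate tuples}\label{secisol}

\subsection{Tools.}
Fix an open semi-algebraic set $\cF\subset X^+$ with $\pi(\cF)=Y$, contained in fin\-ite\-ly many rational translates of a Siegel set. The restriction of $\pi$ to $\cF$ is definable in $\RR_{\rm an,exp}$ \cite{KUY}. Definability always refers to this structure.

A weakly special subdomain of $(X^+)^b$ is an orbit $H(\RR)^+z$ of a connected semisimple $\QQ$-subgroup $H$ of $(G^{\ad})^b$ which is normalised by the Mumford--Tate group of each point of the orbit \cite{Mo}. As $G^{\ad}$ is $\QQ$-simple, the only weakly special subdomains of $X^+$ through a Hodge generic point are that point and $X^+$.

We use the Ax--Schanuel theorem of Mok, Pila and Tsimerman in the following form. The first Zariski closure is taken in a power of the compact dual of $X^+$.

\begin{teo}[\cite{MPT}]\label{AS}
Let $z$ be a non-constant holomorphic map from a disc to $(X^+)^b$, whose image lies in no proper weakly special subdomain. Then the Zariski closures of the images of $z$ and of $\pi\circ z$ have dimensions adding up to at least $bn+1$.
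\end{teo}

Taking $b=1$ we obtain:

\begin{cor}\label{AL}
Let $z\colon[0,1]\to X^+$ be a non-constant continuous semi-algebraic path, analytic on $(0,1)$, with $z(0)$ Hodge generic. Then no non-zero element of $W$ vanishes on $\pi\circ z$.
\end{cor}

\subsection{The isolation lemma.}
The degenerate $k$-tuples form a subvariety $\cD_k\subseteq Y^k$, defined over $E$, and
\begin{equation}\label{dimD}
\dim\cD_k\le k(n-1)+w-1 .
\end{equation}
An admissible tuple can be written $y_i=\pi(\gamma_ix)$, with $x\in X^+$ and $\gamma_i\in G(\QQ)_+$. Put $\Gamma'=\bigcap\gamma_i^{-1}\Gamma\gamma_i$ and $Y'=\Gamma'\backslash X^+$. The tuple lies on the special subvariety
\begin{equation}\label{defZ}
Z=\{(\pi(\gamma_1u),\dots,\pi(\gamma_ku))\mid u\in X^+\}\subseteq Y^k .
\end{equation}
This is the image of $Y'$ under a finite morphism, and it is defined over $\ol\QQ$.

\begin{lem}\label{isol}
There is an integer $k_0\ge2$, depending only on $\delta$, such that every degenerate admissible $k_0$-tuple is an isolated point of $Z\cap\cD_{k_0}$.
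\end{lem}
\begin{proof}
Suppose that an admissible $k$-tuple lies on an irreducible curve in $Z\cap\cD_k$. We bound $k$ in terms of $\delta$.

Some irreducible curve in $Y'$ maps onto this curve. After replacing $x$ by another preimage of the tuple, we may assume that it passes through the image of $x$. Consider
\[
H_i=\{(u,F)\in X^+\times\PP(W)\mid F(\pi(\gamma_iu))=0\},\qquad\Omega=\bigcap_{i\le k}H_i .
\]
The set $\Omega$ is the preimage of an algebraic subvariety of $Y'\times\PP(W)$. That subvariety has an irreducible component $B'$ whose projection to $Y'$ contains our curve. Choose an irreducible component $\wt B$ of the preimage of $B'$ passing through a point $(x,F_0)$.

The stabiliser $\Gamma_B$ of $\wt B$ in $\Gamma'$ contains the monodromy group of the smooth locus of $B'$. The image of $B'$ in $Y'$ has positive dimension and contains a Hodge generic point. By the theorem of Andr\'e and Deligne \cite{An}, the connected algebraic monodromy group is a non-trivial normal $\QQ$-subgroup of $G^{\der}$. Hence $\Gamma_B$ is Zariski dense in $G^{\ad}$.

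\smallskip
\emph{We first place the $\gamma_i$ in a set which belongs to a fixed definable family.}

Multiplying the $\gamma_i$ on the left by elements of $\Gamma$, we can find a small ball $U$ around $x$ with $\gamma_iU\subseteq\cF$ for all $i$. Let $B$ be an irreducible component of $\wt B\cap(U\times\PP(W))$ through $(x,F_0)$. It is also an irreducible component of $\Omega\cap(U\times\PP(W))$.

Put $B_0=U\times\PP(W)$. If an irreducible analytic subset $B_j$ of $B_0$ strictly contains $B$, then $B_j\not\subseteq H_i$ for some $i$. Let $B_{j+1}$ be an irreducible component of $B_j\cap H_i$ containing $B$. The dimension drops, so we reach $B$ after at most $n+w$ steps.

The sets $H_i\cap B_0$ belong to one definable family, parametrised by a ball and an element of $G^{\ad}(\RR)^+$. The irreducible components of an analytic set are the closures of the connected components of its smooth locus. So the irreducible components of the members of a definable family of analytic sets form a definable family again (see \cite{PS}). Therefore $B$ belongs to a definable family which depends on $\delta$, but not on $k$, $x$ or the $\gamma_i$.

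Let $G_0$ be the image of $G^{\ad}(\RR)^+$ in the automorphism group of $X^+$. The set
\[
\cG=\{\gamma\in G_0\mid \gamma U\subseteq\cF,\ \ F(\pi(\gamma u))=0\text{ for all }(u,F)\in B\}
\]
also belongs to a fixed definable family. The number of its isolated points is thus bounded in terms of $\delta$. The $\gamma_i$ give $k$ distinct points of $\cG$. It remains to prove that each of them is isolated.

\smallskip
\emph{We now assume that $\gamma_i$ is not isolated in $\cG$.}

Translating $x$, $U$, $B$ and $\wt B$ by $\gamma_i$, we may take $\gamma_i=1$. Then $\Gamma_B\subseteq\Gamma$. Let $\Fh$ be the complexified Lie algebra of $G_0$. For $(u,F)\in X^+\times\PP(W)$, consider the germ at $0\in\Fh$ of the holomorphic function
\[
f_{u,F}(\xi)=F\bigl(\pi(\exp(\xi)u)\bigr).
\]
It is defined up to a unit. Let $\Fa$ be the ideal generated by the $f_{u,F}$ with $(u,F)\in B$, and let $\Fm$ be the maximal ideal of the ring of germs.

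For each $j$, the condition $f_{u,F}\in\Fa+\Fm^j$ is a closed analytic condition on $(u,F)$. It holds on $B$, hence on $\wt B$. By Krull's intersection theorem, $f_{u,F}\in\Fa$ for all $(u,F)\in\wt B$. For $\gamma\in\Gamma_B$, the germs $f_{\gamma u,F}$ and $f_{u,F}\circ\Ad(\gamma)^{-1}$ agree up to a unit. So $\Fa$ is stable under $\Gamma_B$. By Zariski density each $\Fa+\Fm^j$ is stable under $G^{\ad}(\CC)$ and under its Lie algebra. The same is then true of $\Fa$.

Choose generators $f_1,\dots,f_m$ of $\Fa$ among the $f_{u,F}$ with $(u,F)\in B$. For $\zeta$ in a basis of $\Fh$, the derivative of each $f_j$ along the vector field $\xi\mapsto[\zeta,\xi]$ is a combination of $f_1,\dots,f_m$. Choose $\varrho>0$ so that these functions, and the coefficients of these combinations, are holomorphic for $\|\xi\|<2\varrho$. Along a smooth path contained in this ball and in one adjoint orbit, the vector $(f_j)$ satisfies a linear differential equation. So if it vanishes at one point of the path, it vanishes on the whole path.

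By our assumption there are non-zero $\xi_p\to0$ at which all the $f_j$ vanish. The adjoint orbit of $\xi_p$ is connected and unbounded. So it contains a common zero of the $f_j$ of norm $\varrho$. Let $\xi$ be a limit point of these zeros. It is non-zero, and it is nilpotent because the homogeneous invariant polynomials of positive degree vanish on it. By the Jacobson--Morozov theorem, the segment $\{t\xi\mid0<t\le1\}$ lies in one orbit. Hence all elements of $\Fa$ vanish on the line $\CC\xi$ near $0$. As $\Fa$ is invariant, this remains true for each conjugate of $\xi$.

The conjugates of $\xi$ span a non-zero ideal of $\Fh$. The stabiliser of $x$ in $\Fh$ contains no such ideal, because $G_0$ has no compact factor. So we may assume that $\xi$ does not fix $x$. Then $t\mapsto\exp(t\xi)x$ is a non-constant algebraic curve through $x$. Since $f_{x,F_0}\in\Fa$, the form $F_0$ vanishes on its image for small $t$. This contradicts Corollary~\ref{AL}.
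\end{proof}

\subsection{The height of an isolated tuple.}

\begin{lem}\label{move}
For any algebraic point $[u,a]$ of $\Sh$ and any $b\in G(\AAA_f)$,
\[
h([u,ab])\le c\,\bigl(h([u,a])+\log N(b)\bigr).
\]
\end{lem}
\begin{proof}
We claim that $b=b'z$, where $z$ is central and the matrices $b'^{\pm1}$ have denominator at most $cN(b)^c$. By the Cartan decomposition, $b_\ell\in C_\ell\lambda(\ell)C_\ell$. Here $C_\ell$ is a fixed compact set and $\lambda$ is a cocharacter of a fixed maximal split torus. After subtracting a central cocharacter, the weights of $\lambda$ on $\QQ_\ell^{2g}$ are at most $c\max_\alpha|\langle\alpha,\lambda\rangle|$ in absolute value. For almost all $\ell$ we may take $C_\ell=K_\ell$ and the torus split over $\ZZ_\ell$. For those $\ell$ only finitely many systems of roots and weights occur, so $c$ is independent of $\ell$. The claim follows.

The abelian varieties at $[u,a]$ and $[u,ab']$ are related by an isogeny of degree at most $cN(b)^c$. Their Faltings heights differ by at most half the logarithm of this degree \cite{Fa}. The centre of $G(\AAA_f)$ acts on $\Sh$ through a finite group of automorphisms, each of which multiplies $h$ by at most a constant. We conclude by \eqref{compare}.
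\end{proof}

We recall two facts on the height $h(Z)$ of an irreducible subvariety $Z$ of a fixed projective space over $\ol\QQ$.
\begin{itemize}
\item If the points of height at most $\mu$ are Zariski dense in $Z$, with $\mu\ge1$, then $h(Z)\le c\mu\deg Z$ (Zhang \cite[Th.~5.2]{Zh}).
\item An isolated point of $Z\cap Z'$ has height at most
\[
h(Z)\deg Z'+h(Z')\deg Z+c\deg Z\deg Z'
\]
(the arithmetic B\'ezout theorem \cite{BGS,Ph}).
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{height}]
Take $k_0$ from Lemma~\ref{isol}. Write the tuple as $y_i=\pi(\gamma_ix)$ with $\gamma_1=1$. Since $\pi(\gamma_iu)=[u,\gamma_i^{-1}]$, we have $N(\gamma_i)\le M$. The tuple is isolated in $Z\cap\cD_{k_0}$, so it is algebraic. Embed $Y^{k_0}$ by the Segre embedding, and let $\ol Z$ be the closure of $Z$.

Identify $\Gamma$ with its image in $G^{\ad}(\QQ)$. It has finite index in the stabiliser $\Gamma_0$ of $\Fg_\ZZ$. An element of $\Gamma_0$ which is trivial modulo $N(\gamma_i)^2$ lies in $\gamma_i^{-1}\Gamma_0\gamma_i$. Hence $Z$ is the image of a cover of $Y$ of degree at most $cM^c$. The Baily--Borel bundles of the $k_0$ factors all pull back to the Baily--Borel bundle of this cover \cite[\S5.3]{KY}. So $\deg\ol Z\le cM^c$.

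The points of height at most $c$ are Zariski dense in $Y$. To see this, take a finite map from the closure of $Y$ to $\PP^n$, and pull back the points whose coordinates are roots of unity. The points of $Z$ with such a first coordinate are Zariski dense in $Z$. By Lemma~\ref{move} they have height at most $c\log(2M)$. So $h(\ol Z)\le cM^c$.

The closure of $\cD_{k_0}$ is a fixed variety. The arithmetic B\'ezout theorem, applied to $\ol Z$ and to a component of that closure through the tuple, gives the result.
\end{proof}

\section{Counting balanced tuples}\label{seccount}

We prove Proposition~\ref{count} with $k_1=k_0(n+w)+w$. We write $k=k_1$. It is enough to count the tuples of a given rank $r<w$. We need two more results.

\begin{teo}[Orr {\cite[Th.~1.1]{O2}}]\label{orr}
If $\gamma\in G(\QQ)_+$ and $\gamma\cF$ meets $\cF$, then the matrix of $\Ad(\gamma)$ in a fixed basis of $\Fg_\ZZ$ has multiplicative height at most $cN(\gamma)^c$.
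\end{teo}

\begin{teo}[Habegger--Pila {\cite[Cor.~7.2]{HP2}}]\label{HP}
Let $\mathcal Y\subseteq\RR^a\times\RR^b$ be definable and $\eps>0$. There is a constant $C$ with the following property. Let $T\ge1$, and let $P$ be a set of points $z\in\RR^b$, each of which is the second component of a point of $\mathcal Y$ whose first component is rational of height at most $T$. If $\#P>CT^\eps$, there is a continuous definable path $(g(t),z(t))$ in $\mathcal Y$, for $t\in[0,1]$, analytic on $(0,1)$, such that $g$ is semi-algebraic, $z$ is not constant and $z(0)\in P$.
\end{teo}

\subsection{Construction of a path.}
Consider the definable set $\mathcal Y$ of all
\[
(g_1,\dots,g_k;\,z_1,\dots,z_k)\in(G^{\ad}(\RR)^+)^k\times\cF^k
\]
such that $z_i=g_iz_1$ for all $i$, and $(\pi(z_1),\dots,\pi(z_k))$ has rank at most $r$. Lift each balanced admissible tuple of rank $r$ and diameter at most $M$ to $\cF^k$. By Theorem~\ref{orr}, each lift extends to a point of $\mathcal Y$ with the $g_i$ rational of height at most $cM^c$.

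Suppose that there are more than $c_\eps M^\eps$ such tuples, with $c_\eps$ large. Theorem~\ref{HP} gives a path $(g_i(t);z_i(t))$ in $\mathcal Y$. The tuple $(\pi(z_i(0)))$ is balanced and admissible, and $z_i(0)=\gamma_iz_1(0)$ for some $\gamma_i\in G(\QQ)_+$. We derive a contradiction.

Call the index $i$ \emph{moving} if $z_i(t)$ is not constant. At least one index is moving. Call two moving indices $i,j$ \emph{linked} if $\gamma_i^{-1}z_i(t)=\gamma_j^{-1}z_j(t)$ for all $t$. This is an equivalence relation.

\subsection{Few indices move.}

\begin{lem}\label{classsize}
Each class of linked indices has fewer than $k_0$ elements.
\end{lem}
\begin{proof}
Otherwise $k_0$ linked indices give a non-constant path in $Z\cap\cD_{k_0}$, with $Z$ as in \eqref{defZ}. This path starts at a degenerate admissible tuple, which contradicts Lemma~\ref{isol}.
\end{proof}

\begin{lem}\label{classnumber}
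There are fewer than $n+w$ classes of linked indices.
\end{lem}
\begin{proof}
Let $J$ be a set of representatives of the classes, and $b=\#J$. We first show that the path $z_J=(z_i)_{i\in J}$ lies in no proper weakly special subdomain of $(X^+)^b$.

Suppose that it lies in one, with group $H\ne(G^{\ad})^b$. The $i$-th projection of $H$ is not trivial, because $i$ is moving. It is normal in $G^{\ad}$, because $z_i(0)$ is Hodge generic. So it is all of $G^{\ad}$. By Goursat's lemma, the projection of $H$ to some pair of factors $i\ne j$ is the graph of a $\QQ$-automorphism $\alpha$ of $G^{\ad}$.

View points of $X^+$ as homomorphisms from the Deligne torus to $G^{\ad}_\RR$. The pair $(z_i(t),z_j(t))$ normalises the graph of $\alpha$, and $G^{\ad}$ has trivial centre. Hence $z_j(t)=\alpha\circ z_i(t)$ for all $t$. At $t=0$, this says that $\alpha$ agrees with conjugation by $\gamma_j\gamma_i^{-1}$ on the image of $z_i(0)$. They then agree on its Mumford--Tate group, which is $G^{\ad}$. So $i$ and $j$ are linked, a contradiction.

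Extend $z_J$ holomorphically to a disc around $t=1/2$. By analyticity, its image lies in no proper weakly special subdomain either. We have $z_i(t)=g_i(t)z_1(t)$ with $g_i$ semi-algebraic. So the Zariski closure of the image of $z_J$ has dimension at most $n+1$. The image of $\pi\circ z_J$ lies in $\cD_b$. Theorem~\ref{AS} and \eqref{dimD} give
\[
bn+1\le(n+1)+b(n-1)+w-1,
\]
that is, $b\le n+w-1$.
\end{proof}

\subsection{Conclusion.}
By Lemmas~\ref{classsize} and~\ref{classnumber}, and by the choice of $k$, at least $w>r$ indices are not moving. Choose $r$ of them. The corresponding constant points of $Y$ have rank $r$, because the tuple is balanced at $t=0$. Let $F\in W$ be a non-zero form vanishing on them. For every $t$, the whole tuple $(\pi(z_i(t)))$ has rank at most $r$. So $F$ vanishes on all its entries.

Take a moving index $j$ and an index $i$ which is not moving. The path
\[
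z_j(t)=g_j(t)\,g_i(t)^{-1}z_i(0)
\]
is semi-algebraic and not constant, and it starts at a Hodge generic point. The form $F$ vanishes on its image in $Y$. This contradicts Corollary~\ref{AL}, and Proposition~\ref{count} is proved. With it, the proofs of Theorems~\ref{main1} and~\ref{main2} are complete.\qed

\end{document}
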